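\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\R}{\mathbb R}
\newcommand*{\DD}{\mathbb D}
\newcommand*{\BB}{\mathbb B}
\newcommand*{\TT}{\mathbb T}
\newcommand*{\cO}{\mathscr O}
\newcommand*{\cF}{\mathscr F}
\newcommand*{\cB}{\mathscr B}
\newcommand*{\cR}{\mathscr R}
\newcommand*{\cM}{\mathscr M}
\newcommand*{\fm}{\mathfrak m}
\newcommand*{\fn}{\mathfrak n}
\newcommand*{\fN}{\mathfrak N}
\newcommand*{\rr}{\mathrm r}
\newcommand*{\eps}{\varepsilon}
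\newcommand*{\ol}{\overline}

\begin{document}
\title{A quantum analog of Remmert's embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quotients of Taylor's algebra $\cF_N$ of free entire functions, or HFG algebras, were proposed by Pirkovskii as noncommutative Stein spaces. We prove that all toric deformations of Stein spaces of finite embedding dimension belong to this class. Specifically, if a compact torus acts on such a space $X$, then there are $f_1,\ldots,f_N\in\cO(X)$ such that, for every unimodular bicharacter $\sigma$, the free functional calculus in $f_1,\ldots,f_N$ maps $\cF_N$ onto the deformed algebra $\cO_\sigma(X)$. In particular, the quantum ball algebra $\cO_q(\BB^n)$ is HFG for $|q|=1$, which solves a problem of Pirkovskii. The proof rests on a characterization of holomorphic generating sets, valid in every Fr\'echet-Arens-Michael algebra, in terms of a noncommutative notion of a proper map. Finally, we show that the HFG property is not preserved by toric deformations of noncommutative algebras.
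\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

This paper is about the notion of a noncommutative Stein space. The embedding theorem of R.\,Remmert, R.\,Narasimhan, E.\,Bishop, and K.-W.\,Wiegmann \cite{Remmert,Nar,Bishop,Wiegmann} realizes every Stein space $X$ of finite embedding dimension as a closed subspace of some $\CC^N$. In dual terms, $\cO(X)$ is a quotient of $\cO(\CC^N)$. A.\,Yu.\,Pirkovskii \cite{Pir_HFG} turned this property into a definition. He called a Fr\'echet algebra {\em holomorphically finitely generated} (HFG) if it is a quotient of J.\,L.\,Taylor's algebra $\cF_N$ of free entire functions \cite{T2}, and he proved that the commutative HFG algebras are exactly the algebras $\cO(X)$ with $X$ as above. Thus an HFG algebra represents a ``closed subspace of the free affine space''.

A basic test for this definition is whether it covers the quantizations of classical Stein spaces. The following positive results are known.

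\begin{itemize}
\item Arens-Michael envelopes of finitely generated algebras are HFG. This includes the quantum affine spaces and the quantum tori \cite[Section 7]{Pir_HFG}.
\item The class is stable under free products, smash products, and certain Ore extensions. This yields the quantum polydisks, the quantum polyannuli, and other deformed products of domains \cite{Pir_HFG}. For Hopf algebra examples, see \cite{Aristov}.
\item If $|q|\ne 1$, then the quantum ball algebra $\cO_q(\BB^n_r)$ coincides with the quantum polydisk algebra, and so it is HFG \cite[Theorem 5.2]{Pir_ball}.
\end{itemize}

The deformed domains on this list are assembled from finitely many commutative pieces, and the classical embedding theorem is applied to each piece separately. No such description is available for the quantum ball with $|q|=1$, and Pirkovskii asked whether it is HFG \cite[Problem 5.15]{Pir_ball}. As far as we know, the question has remained open. The algebra $\cO_q(\BB^n_r)$ is known to be a quotient of G.\,Popescu's free ball algebra \cite{Pir_def}, but the latter is not nuclear for $n\ge 2$ and $r<\infty$, and hence is not HFG.

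We answer the question for all Stein spaces at once. Suppose that a compact torus $T=\TT^d$ acts on $X$. Each bicharacter $\sigma\colon\Z^d\times\Z^d\to\TT$ gives a deformed product on $\cO(X)$, which is determined by $a\star b=\sigma(k,\ell)ab$ for functions $a,b$ of weights $k,\ell$. This is M.\,A.\,Rieffel's construction \cite{Rieffel} for periodic actions, also known as the $\theta$-deformation \cite{CL}. We denote the resulting algebra by $\cO_\sigma(X)$. Our main result, Theorem~\ref{thm:main}, reads as follows.

\smallskip
{\em If $X$ is a Stein space of finite embedding dimension with a continuous action of $T$, then there exist $f_1,\ldots,f_N\in\cO(X)$ such that the homomorphism $\cF_N\to\cO_\sigma(X)$, $\zeta_i\mapsto f_i$, is onto for every $\sigma$.}
\smallskip

In other words, a single embedding $X\to\CC^N$ survives all toric quantizations. The space may be singular or nonreduced, and the action may have infinitely many orbit types. The number $N$ depends only on $d$ and on the embedding dimension.

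The theorem would be immediate for a space embedded equivariantly into a linear representation of $T$ as a closed subspace. For actions of complex reductive groups, the existence of such embeddings was settled by P.\,Heinzner \cite{Hei}. However, the ball has no such embedding, since its weight vectors are monomials and hence bounded. So the generators have to be infinite sums of weight vectors, and these satisfy no simple commutation relations. The sheaf-theoretic passage from a proper embedding to the surjectivity of $\cO(\CC^N)\to\cO(X)$ also has to be replaced.

The paper is organized as follows. Section~\ref{sect:prelim} fixes notation. In Section~\ref{sect:proper} we introduce proper tuples in an arbitrary Fr\'echet-Arens-Michael algebra $A$. We prove that a tuple generates $A$ holomorphically if and only if it is proper, it generates a dense subalgebra, and $A$ is a Schwartz space. We also obtain a version of Nakayama's lemma. The algebras $\cO_\sigma(X)$ are constructed in Section~\ref{sect:toric}. In Section~\ref{sect:Bishop} we show that they contain proper tuples of length $4\dim X+2$, which already solves the problem for the ball. Section~\ref{sect:main} contains the proof of the main theorem and an example showing that the HFG property is not invariant under twisting in general.

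The classical embedding theorem is used in our proof, and so are some of the ideas behind it. Exhaustion by analytic polyhedra with a bounded number of defining functions is due to Bishop \cite{Bishop}, and the inductions on dimension in Section~\ref{sect:main} follow the pattern of \cite{Remmert,Nar}.

\section{Preliminaries and notation}
\label{sect:prelim}

Algebras are complex and unital. A seminorm $p$ is {\em submultiplicative} if $p(ab)\le p(a)p(b)$ and $p(1)\le 1$. A {\em Fr\'echet-Arens-Michael algebra} is a Fr\'echet algebra whose topology is given by such seminorms. We write $p\preceq p'$ if $p\le Cp'$ for some constant $C$. For a finite set or a tuple $E$, we let $p(E)=\max_{b\in E}p(b)$. A Fr\'echet space is a {\em Schwartz space} if for each continuous seminorm $\mu$ there is a continuous seminorm $\mu'\ge\mu$ whose unit ball is totally bounded for $\mu$. Nuclear Fr\'echet spaces have this property \cite{MV}.

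Given a tuple $f=(f_1,\ldots,f_N)$ in an algebra and a word $\alpha=(\alpha_1,\ldots,\alpha_m)$ in the letters $1,\ldots,N$, let $|\alpha|=m$ and $f_\alpha=f_{\alpha_1}\cdots f_{\alpha_m}$. The empty word gives $1$. The algebra of free entire functions is
\[
\cF_N=\Bigl\{F=\sum_\alpha c_\alpha\zeta_\alpha : |F|_\rho=\sum_\alpha|c_\alpha|\rho^{|\alpha|}<\infty\;\forall\rho>0\Bigr\}.
\]
It is nuclear \cite{Lum}. Its completion for $|\cdot|_\rho$ will be denoted by $\cB_\rho$. If $A$ is a Fr\'echet-Arens-Michael algebra and $f\in A^N$, then $F\mapsto F(f)=\sum c_\alpha f_\alpha$ is a continuous homomorphism $\gamma_f\colon\cF_N\to A$. We say that $f$ {\em holomorphically generates} $A$ if $\gamma_f$ is onto. Thus $A$ is HFG if and only if it has such a tuple \cite[Section 3]{Pir_HFG}.

Complex spaces are second countable and need not be reduced. The {\em embedding dimension} of $X$ is $\sup_x\dim\fm_x/\fm_x^2$, where $\fm_x$ is the maximal ideal of $\cO_{X,x}$. We say that $a\in\cO(X)$ {\em vanishes} on a set if its values there are zero. Analytic subsets are closed. Besides the basic theory of analytic sets \cite{GR_coh}, we use the following facts about a Stein space $X$ of finite embedding dimension \cite{GR_Stein,Wiegmann}.
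\begin{enumerate}
\item[(S1)] $X$ is isomorphic to a closed subspace of some $\CC^L$.
\item[(S2)] For each closed subspace $Y\subset X$, the restriction map $\cO(X)\to\cO(Y)$ is onto and open. If $Y$ is defined by $w_1,\ldots,w_m\in\cO(X)$, then its kernel is $\sum_i w_i\cO(X)$.
\end{enumerate}
Hence $\cO(X)$ is nuclear, and its continuous characters are the point evaluations. For a continuous submultiplicative seminorm $s$ on $\cO(X)$, consider the compact set
\[
\Sigma(s)=\{x\in X : |a(x)|\le s(a)\;\forall a\in\cO(X)\}.
\]
By Gelfand's formula,
\begin{equation}
\label{Gelfand}
\lim_{m\to\infty}s(a^m)^{1/m}=\max_{\Sigma(s)}|a|\qquad(a\in\cO(X)),
\end{equation}
where the maximum over the empty set is $0$.

\section{Proper tuples}
\label{sect:proper}

Throughout this section, $A$ is a Fr\'echet-Arens-Michael algebra and $f\in A^N$. For $\rho>0$, let $P(f,\rho)$ be the set of all continuous seminorms $p$ on $A$, submultiplicative or not, such that
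\[
p(af_i)\le\rho\,p(a)\qquad(a\in A,\;i=1,\ldots,N).
\]

\begin{definition}
The tuple $f$ is {\em proper} if for each $\rho>0$ there is a continuous seminorm $\mu$ on $A$ such that $p\preceq\mu$ for all $p\in P(f,\rho)$.
\end{definition}

To explain the name, let $A=\cO(X)$. The seminorm $a\mapsto|a(x)|$ lies in $P(f,\rho)$ exactly when $\max_i|f_i(x)|\le\rho$, so a proper tuple defines a proper map $X\to\CC^N$. Observe that a proper tuple remains proper when further entries are added.

The constant hidden in $p\preceq\mu$ depends on $p$. For Schwartz spaces it can be controlled.

\begin{lemma}
\label{lemma:finite}
Suppose that $A$ is a Schwartz space, $f$ is proper, and $\rho>0$. Then there exist a continuous seminorm $\mu$ and a finite set $E\subset A$ such that
\[
p\le p(E)\,\mu\qquad(p\in P(f,\rho)).
\]
The set $E$ can be chosen in any given dense subspace of $A$.
\end{lemma}
\begin{proof}
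Take $\mu_0$ with $p\preceq\mu_0$ for all $p\in P(f,\rho)$, and take $\mu_1\ge\mu_0$ whose unit ball $U$ is totally bounded for $\mu_0$. The seminorm $\sup\{p\in P(f,\rho):p\le\mu_1\}$ again belongs to $P(f,\rho)$, so it is at most $C\mu_0$ for some $C>0$. Choose a finite set $E$ in the given subspace such that $U\subset E+\{\mu_0\le 1/(2C)\}$.

Let $p\in P(f,\rho)$. Then $m=\sup_U p$ is finite and $p\le m\mu_1$, whence $p\le mC\mu_0$. Therefore $m\le p(E)+m/2$, and so $p\le 2C\,p(E)\mu_0$.
\end{proof}

\begin{theorem}
\label{thm:criterion}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $f$ holomorphically generates $A$;
\item[(ii)] $A$ is a Schwartz space, $f$ is proper, and $f$ generates a dense subalgebra of $A$;
\item[(iii)] for each $\rho>0$, the set $S_\rho$ of all continuous submultiplicative seminorms $p$ with $p(f)\le\rho$ is equicontinuous.
\end{enumerate}
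\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). By the Open Mapping Theorem, $A$ is a quotient of $\cF_N$. Hence $A$ is nuclear, and the polynomials in $f$ are dense. If $p\in P(f,\rho)$, then $p(F(f))\le p(1)|F|_\rho$, so $p$ is dominated by the quotient of $|\cdot|_\rho$.

(ii)$\Rightarrow$(iii). We have $S_\rho\subset P(f,\rho)$. Apply Lemma~\ref{lemma:finite} with $E$ consisting of polynomials in $f$. Then $p(E)$ is bounded on $S_\rho$.

(iii)$\Rightarrow$(i). The seminorm $p_\rho=\sup S_\rho$ belongs to $S_\rho$. These seminorms increase with $\rho$ and define the topology of $A$. Let $A_\rho$ be the completion of $A$ for $p_\rho$, let $U_\rho=\{p_\rho\le 1\}$, and let $V_\rho$ be the absolutely convex hull of the elements $\rho^{-|\alpha|}f_\alpha$.

We first show that the homomorphism $\cB_\rho\to A_\rho$, $\zeta_i\mapsto f_i$, is onto. Since $V_\rho\subset U_\rho$, the set $V_\rho\cup\frac14U_\rho$ is closed under multiplication. Hence the Minkowski functional of its absolutely convex hull belongs to $S_\rho$, and so it does not exceed $p_\rho$. This gives
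\[
U_\rho\subset 2V_\rho+\tfrac12U_\rho.
\]
By iteration, every element of $U_\rho$ is represented in $A_\rho$ by an element of $\cB_\rho$ of norm at most $4$. Surjectivity follows. Thus $A_\rho\cong\cB_\rho/I_\rho$ for a closed ideal $I_\rho$.

Now let $\tau\ge\rho$. The algebra $\cB_\tau$ is dense in $\cB_\rho$, so the closure $\ol{I_\tau}$ of $I_\tau$ in $\cB_\rho$ is an ideal. Consider the continuous homomorphism
\[
A\to A_\tau\cong\cB_\tau/I_\tau\to\cB_\rho/\ol{I_\tau}.
\]
It takes $f_i$ to the class of $\zeta_i$. Hence the pullback $p$ of the quotient norm lies in $S_\rho$, and $p\le p_\rho$. Suppose that $p_\rho(a)<1$, and let $F\in\cB_\tau$ represent $a$ in $A_\tau$. Since $p(a)<1$, we can change $F$ by an element of $I_\tau$ so that $|F|_\rho<1$. The partial sums of $F(f)$ then lie in $V_\rho$ and converge to $a$ with respect to $p_\tau$.

As $\tau$ is arbitrary, the closure of $V_\rho$ in $A$ contains $\{p_\rho<1\}$. Thus the closure of the $\gamma_f$-image of any $0$-neighborhood is a $0$-neighborhood. By the Banach-Schauder theorem, $\gamma_f$ is onto.
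\end{proof}

The next result allows us to check density fiber by fiber.

\begin{prop}
\label{prop:Nakayama}
Suppose that $A$ is a Schwartz space, $f$ is proper, and $f_1,\ldots,f_m$ are central. Let $B$ be the subalgebra generated by $f_1,\ldots,f_N$. If $B+\sum_{i\le m}(f_i-y_i)A$ is dense in $A$ for each $y\in\CC^m$, then $f$ holomorphically generates $A$.
\end{prop}
\begin{proof}
Let $J\ne A$ be a closed subspace such that $Jf_i\subset J$ for all $i$, and let $c$ be a central entry of $f$. We claim that $J+(c-y)A$ is not dense for some $y\in\CC$. The closure of this subspace is again stable under right multiplication by the $f_i$. So if $\ol B\ne A$, then $m$ applications of the claim, starting from $J=\ol B$, contradict the hypothesis. Hence $\ol B=A$, and Theorem~\ref{thm:criterion} applies.

To prove the claim, take a continuous submultiplicative seminorm $\|\cdot\|$ for which $J$ is not dense, and let $\rho>\|f\|$. The set $P_J=\{p\in P(f,\rho):p|_J=0\}$ contains a nonzero element, namely the $\|\cdot\|$-distance to $J$. Take $E$ as in Lemma~\ref{lemma:finite}, and let
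\[
p_0=\sup\{p\in P_J:p(E)\le 1\}.
\]
By that lemma, $p_0$ is a nonzero element of $P_J$, and $p\le p(E)p_0$ for all $p\in P_J$.

Multiplication by $c$ is a bounded operator on the completion of $(A,p_0)$. Let $y$ be a boundary point of its spectrum. Then $y$ is an approximate eigenvalue of the adjoint operator. So there are functionals $\varphi_j$ of $p_0$-norm $1$ such that $|\varphi_j(a(c-y))|\le\eps_jp_0(a)$, where $\eps_j\to 0$. Let
\[
p_j(a)=\sup_\alpha\rho^{-|\alpha|}|\varphi_j(af_\alpha)|\qquad(j\ge 1).
\]
Then $|\varphi_j|\le p_j\le p_0$ and $p_j\in P_J$. Hence $|\varphi_j|\le p_j(E)p_0$, which forces $p_j(E)\ge 1$. Since $c$ is central, we also have $p_j((c-y)a)\le\eps_jp_0(a)$. Therefore $\limsup_jp_j$ is a continuous seminorm that vanishes on $J+(c-y)A$ but not on $E$.
\end{proof}

\section{Toric deformations of Stein spaces}
\label{sect:toric}

Let $T=\TT^d$. From now on, $X$ is a Stein space of finite embedding dimension, and $n=\dim X$. We assume that $T$ acts on $X$ by automorphisms and that the induced action $T\times\cO(X)\to\cO(X)$, $(t\cdot a)(x)=a(tx)$, is continuous. For reduced $X$ this just means that $T\times X\to X$ is continuous. We fix a closed embedding $z=(z_1,\ldots,z_L)\colon X\to\CC^L$, which need not be equivariant, and we write $|z(x)|=\max_i|z_i(x)|$.

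An element $a\in\cO(X)$ is {\em homogeneous of weight $k\in\Z^d$} if $t\cdot a=t^ka$ for all $t\in T$. The {\em $k$th component} of an arbitrary $a$ is $a_k=\int_Tt^{-k}(t\cdot a)\,dt$. By Fej\'er's theorem, the homogeneous elements span a dense subspace. For a seminorm $p$, let
\[
\hat p(a)=\sum_{k\in\Z^d}p(a_k).
\]

\begin{lemma}
\label{lemma:Fourier}
If $p$ is a continuous seminorm on $\cO(X)$, then so is $\hat p$. In particular, $a=\sum_ka_k$, and the series converges absolutely.
\end{lemma}
\begin{proof}
Enlarging $p$, we may assume that it is submultiplicative and $T$-invariant. Then $p(a_k)\le p(a)$. Let $R>p(z)$, and let $\DD_R\subset\CC^L$ be the polydisk of radius $R$. By Cauchy's estimates,
\begin{equation}
\label{Cauchy}
p(H|_X)\le C\sup_{\DD_{R+1}}|H|\qquad(H\in\cO(\CC^L)).
\end{equation}
By (S2), there is an entire map $\phi\colon\CC^L\to\CC^L$, arbitrarily close to the identity on $\DD_{R+5}$, such that each $u_i=\phi_i|_X$ is a finite sum of homogeneous elements. If it is close enough, then $p(u)\le R+1$, the map $\phi$ is injective on $\DD_{R+4}$, $\phi(\DD_{R+4})\supset\DD_{R+3}$, and $\phi(\DD_{R+1})\subset\DD_{R+2}$.

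Let $a=G|_X$ with $G$ entire. Expanding $G\circ\phi^{-1}$ on $\DD_{R+3}$, we obtain $G=\sum_\beta c_\beta\phi^\beta$ uniformly on $\DD_{R+1}$, where
\[
\sum_\beta|c_\beta|(R+2)^{|\beta|}\le C'\sup_{\DD_{R+4}}|G|.
\]
By \eqref{Cauchy}, $\sum c_\beta u^\beta$ converges to $a$ with respect to $p$. The element $u^\beta$ has $O((1+|\beta|)^d)$ nonzero components, and $p((u^\beta)_k)\le(R+1)^{|\beta|}$. Hence $\hat p(a)\le C''\sup_{\DD_{R+4}}|G|$. It remains to take the infimum over $G$.
\end{proof}

\begin{definition}
Let $\sigma\colon\Z^d\times\Z^d\to\TT$ be a bicharacter. The algebra $\cO_\sigma(X)$ is the Fr\'echet space $\cO(X)$ with the product
\[
a\star b=\sum_{k,\ell\in\Z^d}\sigma(k,\ell)\,a_kb_\ell.
\]
\end{definition}

Juxtaposition and powers will always refer to the commutative product of $\cO(X)$. For $R>0$, let $\nu_R$ be the quotient on $\cO(X)$ of the norm $\sum c_\beta z^\beta\mapsto\sum|c_\beta|R^{|\beta|}$ on $\cO(\CC^L)$, and let
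\[
\|\cdot\|_R=\hat\nu_R.
\]
These seminorms increase with $R$ and define the topology of $\cO(X)$. They are $T$-invariant, satisfy $\|a\|_R=\sum_k\|a_k\|_R$, and are submultiplicative for every product $\star$. Thus $\cO_\sigma(X)$ is a nuclear Fr\'echet-Arens-Michael algebra.

We record three observations. First, if $a$ and $b$ are homogeneous, then $a\star b$ and $ab$ differ by a factor of modulus $1$. Second, if $a$ has weight $k$, and $t\in T$ is defined by $t^\ell=\sigma(k,\ell)\ol{\sigma(\ell,k)}$, then
\begin{equation}
\label{normal}
a\star b=(t\cdot b)\star a\qquad(b\in\cO(X)).
\end{equation}
In particular, invariant elements are central. Third, for a continuous submultiplicative seminorm $s$ on $\cO(X)$ we have
\begin{equation}
\label{spec_dom}
\Sigma(s)\subset\{|z|<R\}\quad\Longrightarrow\quad s\preceq\|\cdot\|_R.
\end{equation}
Indeed, in this case $s(z^\beta)\le CR^{|\beta|}$ by \eqref{Gelfand}, so $s\le C\nu_R$.

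\begin{example}
\label{ex:ball}
Let $X\subset\CC^n$ be a pseudoconvex Reinhardt domain with the standard action of $\TT^n$, and let $|q_{ij}|=1$ for $i<j$. The bicharacter $\sigma(k,\ell)=\prod_{i<j}q_{ij}^{-k_j\ell_i}$ gives the relations $x_i\star x_j=q_{ij}\,x_j\star x_i$ between the coordinates. If $X=\BB^n_r$ and $q_{ij}=q$, then $\cO_\sigma(X)$ is the algebra $\cO_q(\BB^n_r)$; see \cite[Proposition 3.5 and Definition 3.10]{Pir_ball}.
\end{example}

\section{Proper maps of quantum Stein spaces}
\label{sect:Bishop}

We write $P_\sigma(f,\rho)$ for the set $P(f,\rho)$ formed in $\cO_\sigma(X)$. The main result of this section is the following theorem.

\begin{theorem}
\label{thm:proper}
There exists a tuple $f\in\cO(X)^{4n+2}$ that is proper in $\cO_\sigma(X)$ for every $\sigma$.
\end{theorem}

In the commutative case one argues pointwise: a sum is large wherever one of its terms dominates the others. Our first lemma is a substitute for this argument. It attaches a classical compact set to a seminorm on the deformed algebra. The proof uses the renorming device of G.-C.\,Rota and G.\,Strang \cite{RS}.

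\begin{lemma}
\label{lemma:triangle}
Let $p$ be a seminorm on $\cO_\sigma(X)$ such that $p\preceq\|\cdot\|_R$ and $p(b\star a)\le\|b\|_R\,p(a)$ for all $a,b$. Let
\[
s(b)=\sup\{\hat p(ba):\hat p(a)\le 1\},\qquad\rr(b)=\max_{\Sigma(s)}|b|.
\]
Then $s$ is a submultiplicative seminorm on $\cO(X)$, and $p\preceq s\le\|\cdot\|_R$.

Moreover, let $g=y_0+y_1+\cdots+y_l$ with homogeneous $y_i$, and suppose that $p(a\star g)\le Mp(a)$ for all homogeneous $a$. Then for each homogeneous $u$ we have
\begin{equation}
\label{triangle}
\rr(uy_0)\le M\rr(u)+\sum_{i=1}^l\rr(uy_i).
\end{equation}
\end{lemma}
\begin{proof}
We have $\hat p(ba)\le\sum_{k,\ell}p(b_k\star a_\ell)\le\|b\|_R\,\hat p(a)$. Hence $s$ is a well-defined operator seminorm, $s\le\|\cdot\|_R$, and $p\le\hat p\le\hat p(1)s$.

Let $v_0=u$ and $v_i=uy_i$ for $i\ge 1$, and choose $\tau_i>\rr(v_i)$. By \eqref{Gelfand}, there is $C$ such that $s(v^\beta)\le C\tau^\beta$ for all $\beta\in\Z_+^{l+1}$. For homogeneous $a$, let
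\[
p'(a)=\sup_\beta\tau^{-\beta}p(v^\beta a).
\]
Since $\hat p=p$ on homogeneous elements, we have $p(a)\le p'(a)\le Cp(a)$. Also, $p'(v_ia)\le\tau_ip'(a)$.

For homogeneous $b$, the identity $b\star y_0=b\star g-\sum_{i\ge 1}b\star y_i$ gives
\[
p(by_0)\le Mp(b)+\sum_{i\ge 1}p(by_i).
\]
Taking $b=v^\beta ua$ and passing to the supremum, we get
\[
p'(uy_0a)\le\kappa\,p'(a),\qquad\text{where }\kappa=M\tau_0+\sum_{i\ge 1}\tau_i.
\]
Hence $p((uy_0)^ma)\le C\kappa^mp(a)$ for homogeneous $a$. Summing over components yields $s((uy_0)^m)\le C\kappa^m$, and so $\rr(uy_0)\le\kappa$. Now let $\tau_i\to\rr(v_i)$.
\end{proof}

The dimension of $X$ enters through the next lemma.

\begin{lemma}
\label{lemma:ties}
Let $h_1,\ldots,h_l\in\cO(X)$, and let $K\subset X$ be compact. After multiplying the $h_i$ by suitable positive constants arbitrarily close to $1$, we can find $\eta\in(0,1)$ with the following property. For each $x\in K$ and each $\lambda\ge 1$, at most $2n+1$ indices $i$ satisfy $|h_i(x)|\in[\eta\lambda,\lambda]$.
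\end{lemma}
\begin{proof}
The underlying set of $X$ is a countable union of manifolds of real dimension at most $2n$. For distinct indices $i_0,\ldots,i_{2n+1}$, the map
\[
x\mapsto\bigl(\log|h_{i_j}(x)|-\log|h_{i_0}(x)|\bigr)_{j=1}^{2n+1}\in\R^{2n+1}
\]
is smooth on each of these manifolds away from the zeros of the functions involved. So its image has measure zero. Therefore, for almost every choice of the constants, there is no point at which $2n+2$ of the $|h_i|$ take the same nonzero value.

If no $\eta$ existed, we would have counterexamples $(x_j,\lambda_j)$ with $\eta_j\to 1$. The $\lambda_j$ would be bounded, and a limit point of $(x_j)$ would be a point of the excluded kind.
\end{proof}

\begin{prop}
\label{prop:step}
Let $R_0,R_2,M,\eps>0$, and let $R_1>\|z\|_{R_0}$. There exists $g\in\cO(X)^{2n+1}$ with $\|g\|_{R_0}\le\eps$ such that the following holds for every $\sigma$. If $f\in\cO(X)^{2n+1}$, $\|f-g\|_{R_2}\le M$, and $p\in P_\sigma(f,M)$, then
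\[
p\preceq\|\cdot\|_{R_2}\quad\Longrightarrow\quad p\preceq\|\cdot\|_{R_1}.
\]
\end{prop}
\begin{proof}
{\em Step 1: construction of $g$.} Let $K=\Sigma(\|\cdot\|_{R_2})$ and $K'=K\cap\{|z|\ge R_1\}$. If $K'$ is empty, let $g=0$. Suppose that it is not. For each $x\in K'$ there is $i$ such that
\[
\sum_k|(z_i)_k(x)|\ge|z_i(x)|\ge R_1>\sum_k\|(z_i)_k\|_{R_0}.
\]
Hence a multiple $h$ of some $(z_i)_k$ satisfies $\|h\|_{R_0}<1<|h(x)|$. By compactness, there are homogeneous $h_1,\ldots,h_l$ such that $\|h_i\|_{R_0}<1$ for all $i$ and $\max_i|h_i|>1$ on $K'$. These inequalities survive a small rescaling, so we may assume that the conclusion of Lemma~\ref{lemma:ties} holds for $K$ with some $\eta$. Fix $\theta\in(0,1)$ such that
\[
\theta^l\ge\eta\qquad\text{and}\qquad\theta\max_i|h_i|\ge 1\text{ on }K'.
\]

For $I\subset\{1,\ldots,l\}$ with $|I|\le 2n+1$ and for $i\in I$, choose a polynomial $\Phi_{I,i}(\xi)=\sum_{j=0}^{2n}\phi_j\xi^j$ that equals $1$ at $i$ and $0$ on $I\setminus\{i\}$. Let $C$ be an upper bound for $\sum_j|\phi_j|$ and for $\sum_{i'=1}^l|\Phi_{I,i}(i')|$, valid for all these polynomials. Define
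\[
g_j=\sum_{i=1}^li^jh_i^m\qquad(j=0,\ldots,2n),
\]
where $m$ is so large that $\|g\|_{R_0}\le\eps$ and
\begin{equation}
\label{m_large}
\theta^{-m/l}>C(2M+1).
\end{equation}

{\em Step 2: verification.} Let $f$ and $p\preceq\|\cdot\|_{R_2}$ be as in the statement. Replace $p$ by the larger seminorm $a\mapsto\sup\{p(b\star a):\|b\|_{R_2}\le 1\}$. It still belongs to $P_\sigma(f,M)$, and it satisfies the assumptions of Lemma~\ref{lemma:triangle} with $R=R_2$. Let $s$ and $\rr$ be as in that lemma. Then $\Sigma(s)\subset K$. By \eqref{spec_dom}, it suffices to show that $\Sigma(s)$ does not meet $K'$. Assume, towards a contradiction, that it does. Then $\lambda=\max_i\rr(h_i)$ satisfies $\theta\lambda\ge 1$.

For homogeneous $a$, formula \eqref{normal} gives $p(a\star(g_j-f_j))\le\|g_j-f_j\|_{R_2}\,p(a)$. Hence
\begin{equation}
\label{g_bound}
p(a\star g_j)\le 2Mp(a).
\end{equation}

Write $h_I=\prod_{i\in I}h_i$, and choose a nonempty $I$ that maximizes $\rr(h_I)/(\theta\lambda)^{|I|}$. Comparing $I$ with the singletons and with the sets $I\cup\{i'\}$, we find that
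\begin{equation}
\label{I_max}
\rr(h_I)\ge\theta^{|I|-1}\lambda^{|I|},\qquad\rr(h_Ih_{i'})\le\theta\lambda\,\rr(h_I)\quad(i'\notin I).
\end{equation}
Take $x\in\Sigma(s)$ with $|h_I(x)|=\rr(h_I)$. All the $|h_i(x)|$ are at most $\lambda$, so the first inequality gives $|h_i(x)|\ge\theta^{|I|-1}\lambda\ge\eta\lambda$ for each $i\in I$. Thus $|I|\le 2n+1$. The same inequality shows that $|h_i(x)|\ge\theta^{1-1/|I|}\lambda\ge\theta^{1-1/l}\lambda$ for some $i\in I$. For this $i$,
\begin{equation}
\label{I_lower}
\rr(h_Ih_i)\ge\theta^{-1/l}\,\theta\lambda\,\rr(h_I).
\end{equation}

Let $\phi_j$ be the coefficients of $\Phi_{I,i}$. Then
\[
\sum_j\phi_jg_j=h_i^m+\sum_{i'\notin I}\Phi_{I,i}(i')h_{i'}^m.
\]
By \eqref{g_bound}, Lemma~\ref{lemma:triangle} applies to this element with the constant $2CM$. Take $u=h_I^m$ and $y_0=h_i^m$ in \eqref{triangle}, and use \eqref{I_max} and \eqref{I_lower}. We obtain
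\[
\theta^{-m/l}(\theta\lambda)^m\rr(h_I)^m\le 2CM\,\rr(h_I)^m+C(\theta\lambda)^m\rr(h_I)^m.
\]
Since $\theta\lambda\ge 1$ and $\rr(h_I)>0$, this contradicts \eqref{m_large}.
\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:proper}}]
Choose an increasing sequence $R_j\to\infty$ with $R_{j+1}>\|z\|_{R_j}$, and abbreviate $\|\cdot\|_{R_j}$ to $\|\cdot\|_j$. We define $g^{(j)}$ for $j\ge 1$ inductively by applying Proposition~\ref{prop:step} to the radii $R_{j-1},R_j,R_{j+1}$, to $\eps=2^{-j}$, and to
\[
M_j=j+\sum_{i<j}\|g^{(i)}\|_{j+1}.
\]
Since $\|g^{(j)}\|_{j-1}\le 2^{-j}$, the series
\[
f'=\sum_{j\text{ even}}g^{(j)},\qquad f''=\sum_{j\text{ odd}}g^{(j)}
\]
converge. The series that contains $g^{(j)}$ does not contain $g^{(j+1)}$. Hence the $\|\cdot\|_{j+1}$-distance from its sum to $g^{(j)}$ is at most
\[
\sum_{i<j}\|g^{(i)}\|_{j+1}+\sum_{i\ge j+2}2^{-i}\le M_j.
\]

Let $f=(f',f'')$, let $p\in P_\sigma(f,\rho)$, and fix an integer $j_0\ge\rho$. For each $j\ge j_0$ we have $M_j\ge\rho$, so $p\preceq\|\cdot\|_{j+1}$ implies $p\preceq\|\cdot\|_j$. Being continuous, $p$ is dominated by some $\|\cdot\|_j$. By descending induction, $p\preceq\|\cdot\|_{j_0}$.
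\end{proof}

We can now solve \cite[Problem 5.15]{Pir_ball}.

\begin{corollary}
\label{cor:ball}
The algebra $\cO_q(\BB^n_r)$ is HFG for all $q\in\CC\setminus\{0\}$, $n\ge 1$, and $r\in(0,+\infty]$. If $|q|=1$, then it is holomorphically generated by $x_1,\ldots,x_n$ and by $4n+2$ further power series that do not depend on $q$.
\end{corollary}
\begin{proof}
For $|q|\ne 1$, see \cite[Theorem 5.2 and the end of Section 5]{Pir_ball}. For $|q|=1$, the coordinates generate a dense subalgebra. Adjoin the tuple of Theorem~\ref{thm:proper}, and apply Example~\ref{ex:ball} and Theorem~\ref{thm:criterion}.
\end{proof}

\section{The embedding theorem}
\label{sect:main}

It remains to find a finite tuple that generates a dense subalgebra. If the action has infinitely many orbit types, then no finite set of homogeneous elements can do this. We will use invariant functions to cut $X$ into fibers, generate each fiber separately, and apply Proposition~\ref{prop:Nakayama}.

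Since $T$ is connected, the irreducible components of an invariant analytic set are invariant. By (S2) and by taking components, a homogeneous function on an invariant analytic set extends to a homogeneous element of $\cO(X)$. In particular, for two disjoint invariant analytic sets there is an invariant function equal to $1$ on the first and to $0$ on the second.

By a {\em minimal set} we mean a nonempty invariant analytic subset of $X$ that contains no smaller one. These sets play the role of closed orbits in invariant theory. A minimal set is irreducible, and it is either contained in or disjoint from any given invariant analytic set. Every nonempty invariant analytic set contains a minimal set: take an irreducible invariant analytic subset of least dimension.

Let $O$ be a minimal set. Zero sets of homogeneous functions are invariant, so each such function either vanishes on $O$ or has no zeros there. It follows that invariant functions are constant on $O$, and that homogeneous functions of the same weight are linearly dependent on $O$. Taking products and reciprocals, we see that the weights of the homogeneous functions not vanishing on $O$ form a subgroup $\Lambda(O)\subset\Z^d$.

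\begin{lemma}
\label{lemma:separate}
There exist invariant $c_1,\ldots,c_{2n+1}\in\cO(X)$ such that $c=(c_1,\ldots,c_{2n+1})$ takes distinct values on distinct minimal sets.
\end{lemma}
\begin{proof}
Suppose that $c_1,\ldots,c_j$ have been chosen, where $j\ge 0$. Let $Z_j\subset X\times X$ be the smallest analytic set containing $O\times O'$ for all pairs $O\ne O'$ of minimal sets not separated by these functions. Each irreducible component of $Z_j$ contains a point $(x,x')$ of such a product, since otherwise it could be omitted. Choose one such point in each component.

For each chosen point, the invariant functions with $a(x)=a(x')$ form a proper closed subspace of the Fr\'echet space of all invariant functions. By Baire's theorem, some invariant $c_{j+1}$ avoids all these subspaces. Then $Z_{j+1}$ is nowhere dense in $Z_j$. Since $\dim Z_0\le 2n$, we get $Z_{2n+1}=\varnothing$.
\end{proof}

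\begin{definition}
A tuple $u$ of homogeneous elements is {\em good} at a minimal set $O$ if
\begin{enumerate}
\item[(G1)] for some $x\in O$, the germs of the $u_i-u_i(x)$ generate $\fm_x$;
\item[(G2)] the weights of those $u_i$ that do not vanish on $O$ generate $\Lambda(O)$ as a monoid.
\end{enumerate}
\end{definition}

The following lemma is in the spirit of D.\,Luna's fundamental lemma \cite{Luna}.

\begin{lemma}
\label{lemma:fiber}
Let $F$ be an invariant closed subspace of $X$ that contains exactly one minimal set $O$. Let $\cR\subset\cO(F)$ be the span of the homogeneous elements, and let $\fn$ be the set of invariant elements of $\cO(F)$ that vanish on $O$.
\begin{enumerate}
\item[(i)] We have $\fn^m=0$ for some $m$.
\item[(ii)] If $u$ is good at $O$, then $u|_F$ generates $\cR$ for every product $\star$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every nonempty invariant analytic subset of $F$ contains $O$. The support of a homogeneous section is an invariant analytic set. Hence:
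\begin{enumerate}
\item[$(*)$] a homogeneous section on $F$, or on an invariant closed subspace of $F$ containing $O$, is zero if its germ at some point of $O$ is zero.
\end{enumerate}

(i) If $a\in\fn$ and $\lambda\ne 0$, then the invariant set $\{a=\lambda\}$ misses $O$, and so it is empty. Thus the germs of the elements of $\fn$ at a point $x\in O$ lie in the nilradical of the Noetherian ring $\cO_{F,x}$. This ideal is nilpotent, and $(*)$ gives the result.

(ii) The monomials in $u$ for different products agree up to nonzero scalars, so we may use the commutative product. Let $\cR'\subset\cR$ be the graded subalgebra generated by $u|_F$, and let $J\subset\cR'$ be the ideal of elements vanishing on $O$. It is generated by finitely many homogeneous elements. They define an invariant closed subspace $Z\subset F$ containing $O$. Let $x$ be as in (G1).

We claim that every homogeneous $a\in\cO(F)$ vanishing on $O$ lies in $J\cR$. Let $k_1,\ldots,k_l$ be a basis of $\Lambda(O)$. By (G2), there are monomials $v_j,v_j'$ in $u$, not vanishing on $O$, of weights $k_j$ and $-k_j$. Modulo $J$, each $v_jv_j'$ is a nonzero constant, and each $u_i$ is a scalar multiple of a monomial in $v,v'$. By (G1), the germs of the $v_j-v_j(x)$ therefore generate the maximal ideal of $\cO_{Z,x}$. Hence the germ of $a|_Z$ at $x$ equals $\phi(v_1,\ldots,v_l)$ for some holomorphic germ $\phi$ at $v(x)\in(\CC\setminus\{0\})^l$. For $t\in T$ near $1$ we have
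\[
\phi\bigl(t^{k_1}v_1(x),\ldots,t^{k_l}v_l(x)\bigr)=a(tx)=0.
\]
Since the $k_j$ are independent, $\phi$ vanishes on an open piece of the real $l$-torus through $v(x)$. So $\phi=0$, and $a|_Z=0$ by $(*)$. By (S2), $a\in J\cO(F)$. Taking components proves the claim.

By (G2), every homogeneous element agrees on $O$ with an element of $\cR'$ of the same weight. Thus $\cR=\cR'+J\cR$, and by iteration $\cR=\cR'+J^m\cR$ for all $m$. Consequently, if $a$ has weight $k$, then its germ at $x$ lies in $\cR'_k+\fm_x^m$ for all $m$, where $\cR'_k$ is the weight $k$ part of $\cR'$.

By Gordan's lemma, $\cR'_k$ is a finitely generated module over the finitely generated algebra $\cR'_0$. By (i), $\cR'_0$ is finite-dimensional, and hence so is $\cR'_k$. Krull's intersection theorem now shows that the germ of $a$ is the germ of an element of $\cR'_k$. By $(*)$, $a\in\cR'_k$.
\end{proof}

Let us say that a tuple $w$ is {\em adapted} to a minimal set $O$ if it is the sum of an absolutely convergent series
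\begin{equation}
\label{adapted}
w=u+\sum_{i\ge 1}\chi_i^{i+1}u^{(i)},
\end{equation}
where $u$ is good at $O$, the $u^{(i)}$ are tuples of homogeneous elements, and the $\chi_i$ are invariant functions vanishing on $O$. Let $e$ denote the embedding dimension of $X$.

\begin{lemma}
\label{lemma:adapted}
There exist $w^{(0)},\ldots,w^{(n)}\in\cO(X)^{e+d+1}$ such that for each minimal set $O$ at least one $w^{(j)}$ is adapted to $O$.
\end{lemma}
\begin{proof}
Let $\cM$ be a nonempty family of minimal sets, and let $Y$ be the smallest analytic set containing them. It suffices to find a tuple $w$ that is adapted to all members of $\cM$ not contained in some analytic set of dimension less than $\dim Y$. Indeed, starting from the family of all minimal sets, we then finish in at most $n+1$ steps.

The set $Y$ is invariant. Let $Y_1,Y_2,\ldots$ be its irreducible components, and let $Y_i'$ be the union of the components other than $Y_i$. The members of $\cM$ not contained in $Y_i'$ are disjoint from $Y_i'$ and lie in $Y_i$. They do not all lie in a proper analytic subset $S\subset Y_i$, for otherwise $Y$ could be replaced by $S\cup Y_i'$. In particular, there is at least one such member. Choose a point $x_i$ in it and an invariant $\chi_i$ such that $\chi_i(x_i)=1$ and $\chi_i$ vanishes on $Y_i'$.

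Let $\Gamma_i$ be the set of weights of the homogeneous functions that do not vanish identically on $Y_i$. It is closed under addition, because $Y_i$ is irreducible. It is also closed under negation. Indeed, by the previous paragraph each such function has no zeros on some minimal set $O\subset Y_i$, and $\Lambda(O)\subset\Gamma_i$ is a group. Thus $\Gamma_i$ is a lattice of rank at most $d$. As a monoid, it is generated by $d+1$ elements: take a basis and the negative of its sum, and add zeros if necessary.

Choose a tuple $u^{(i)}$ of $e+d+1$ homogeneous elements as follows. The first $d+1$ entries have the above weights and do not vanish identically on $Y_i$. The other $e$ entries are such that the differentials of the entries of $\chi_i^{i+1}u^{(i)}$ span $\fm_{x_i}/\fm_{x_i}^2$. This is possible because $\chi_i$ is a unit at $x_i$ and the homogeneous elements span $\cO_{X,x_i}/\fm_{x_i}^2$. Multiplying the $u^{(i)}$ by small nonzero constants, we make the series
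\[
w=\sum_i\chi_i^{i+1}u^{(i)}
\]
absolutely convergent.

Let $S_i$ be the set of points of $Y_i$ at which either one of the first $d+1$ entries of $\chi_i^{i+1}u^{(i)}$ vanishes, or this tuple is not an immersion of $X$. The latter condition describes the support of a coherent sheaf of relative differentials. So $S_i$ is a proper analytic subset of $Y_i$.

Suppose that a minimal set $O\subset Y_i$ is not contained in $S_i$. Then $\Lambda(O)=\Gamma_i$, and $\chi_i^{i+1}u^{(i)}$ is good at $O$. All the other $\chi_{i'}$ vanish on $O$. Thus $w$ is adapted to $O$. Since each member of $\cM$ lies in some $Y_i$, the analytic set $\bigcup_iS_i$ has the required property.
\end{proof}

We are now in a position to prove the main theorem.

\begin{theorem}
\label{thm:main}
Let $X$ be a Stein space of dimension $n$ and of finite embedding dimension $e$, equipped with a continuous action of $\TT^d$. Let
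\[
N=6n+3+(n+1)(e+d+1).
\]
Then there exists $f\in\cO(X)^N$ that holomorphically generates $\cO_\sigma(X)$ for every bicharacter $\sigma\colon\Z^d\times\Z^d\to\TT$. In particular, each $\cO_\sigma(X)$ is an HFG algebra.
\end{theorem}
\begin{proof}
Let $f$ consist of the invariant functions $c_1,\ldots,c_{2n+1}$ of Lemma~\ref{lemma:separate}, the tuple of Theorem~\ref{thm:proper}, and the tuples $w^{(j)}$ of Lemma~\ref{lemma:adapted}. None of them depends on $\sigma$. The tuple $f$ is proper in $\cO_\sigma(X)$, and the $c_i$ are central.

Fix $y\in\CC^{2n+1}$, and let $F\subset X$ be the closed subspace defined by $c=y$. By (S2), the quotient of $\cO_\sigma(X)$ by $\sum_i(c_i-y_i)\cO_\sigma(X)$ is $\cO_\sigma(F)$. In view of Proposition~\ref{prop:Nakayama}, it suffices to show that $f|_F$ generates a dense subalgebra of $\cO_\sigma(F)$. We may assume that $F$ is nonempty. Then it contains exactly one minimal set $O$, and some $w=w^{(j)}$ has the form \eqref{adapted}.

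Let $\cR$ and $\fn$ be as in Lemma~\ref{lemma:fiber}, and equip $\cR$ with the product $\star$. Since $\fn$ is central and nilpotent, $\fN=\fn\cR$ is a nilpotent two-sided ideal of $\cR$. We have $\chi_i|_F\in\fn$, so only finitely many terms of \eqref{adapted} survive restriction to $F$. Hence the entries of $w|_F$ lie in $\cR$ and are congruent to those of $u|_F$ modulo $\fN^2$.

Let $B\subset\cR$ be the subalgebra generated by $w|_F$. By Lemma~\ref{lemma:fiber}\,(ii), $B+\fN^2=\cR$. Therefore $\fN=(B\cap\fN)+\fN^2$, and so $\fN^m\subset B+\fN^{m+1}$ for all $m\ge 1$. As $\fN$ is nilpotent, $B=\cR$. Since $\cR$ is dense in $\cO_\sigma(F)$, the proof is complete.
\end{proof}

The finiteness of $e$ is necessary for the conclusion of the theorem, as one sees by taking $\sigma=1$. One might hope to deduce the theorem from a general principle saying that twisting preserves the HFG property. There is no such principle.

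\begin{example}
\label{ex:twist}
For $m\ge 1$, let $X_m=(\CC\setminus\{0\})^2\times\CC^m$, with coordinates $u,v,x_1,\ldots,x_m$ and with $\TT^2$ acting on the first two of them. Let $\sigma(k,\ell)=q^{-k_2\ell_1}$, where $|q|=1$ and $q$ is not a root of unity. Put $w=\sum_{i=1}^mx_iu^i$. Then
\[
v^{-j}\star w\star v^j=\sum_{i=1}^mq^{ij}x_iu^i\qquad(j=0,\ldots,m-1).
\]
The matrix $(q^{ij})$ is invertible, so each $x_i$ is a $\star$-polynomial in $u^{\pm 1},v^{\pm 1},w$. By Laurent expansion, these five elements holomorphically generate $\cO_\sigma(X_m)$.

Now let $X=\bigsqcup_mX_m$ and $A=\prod_m\cO_\sigma(X_m)$. Regard the five elements as functions on $X$, and add the function $c$ equal to $m$ on $X_m$. Let $p$ be a continuous submultiplicative seminorm on $A$ that is at most $\rho$ on these six elements, and let $1_m$ be the characteristic function of $X_m$. Since $c1_m=m1_m$, we have $p(1_m)=0$ for $m>\rho$. For $m\le\rho$, the element $1_m$ agrees with a fixed polynomial in $c$ modulo the kernel of $p$, so $p(1_m)\le C(\rho)$. Hence $p(1_m\star F(u^{\pm 1},v^{\pm 1},w))\le C(\rho)|F|_\rho$ for all $F\in\cF_5$. Thus condition (iii) of Theorem~\ref{thm:criterion} holds, and $A$ is HFG.

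On the other hand, twisting $A$ by $\sigma^{-1}$ gives $\cO(X)$. This algebra is not HFG, because its spaces of continuous point derivations have unbounded dimension.
\end{example}

So an infinite-dimensional Stein space can acquire a finite embedding dimension after quantization. This leaves the following question.

\begin{problem}
Fix a bicharacter $\sigma$ of infinite order. Which Stein $\TT^d$-spaces $X$ of infinite embedding dimension have the property that $\cO_\sigma(X)$ is an HFG algebra?
\end{problem}

\end{document}
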